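\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\def\ox{\otimes}
\def\C{\mathsf C}
\def\one{\mathbf 1}
\def\FP{\mathsf{FPdim}}
\def\tr{\triangleright}

\begin{document}

\title[The Bergman-Isaacs and Noether bounds]{The Bergman-Isaacs and Noether
bounds\\ for Hopf algebras and fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound in the Hopf algebraic form of the {\em Bergman-Isaacs
theorem}. If a Hopf algebra of dimension $n$ acts on a non-unital algebra $A$,
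and $(t\cdot A)^d=0$ for some element $t$ with non-zero counit, then
$A^{nd}=0$. No assumption is made on semisimplicity or on the characteristic.
The same bound holds for coactions with $n$ dimensional support of many
infinite dimensional Hopf algebras, and for algebras in any fusion category,
where $n$ is the Frobenius-Perron dimension. As a consequence, {\em Noether's
degree bound} is extended to tensor invariants and to commutative algebras of
Yetter-Drinfeld modules. The proof uses the description of comodules by
half-braidings to show that Harder-Narasimhan filtrations consist of
subcomodules.
\end{abstract}
\maketitle

\section*{Introduction}

The {\em Bergman-Isaacs theorem} \cite{BI} concerns a finite group $G$ acting
on a non-unital ring $A$ without $|G|$-torsion. It says that if $(A^G)^d=0$,
then $A^N=0$ for some $N$ depending only on $|G|$ and $d$. For solvable groups
the argument in \cite{BI} gives an exponent linear in $|G|$, but for general
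groups it gives a much larger one. For gradings there is a sharp statement, due
to Cohen and Rowen \cite{CR}. If $A$ is graded by any group, with support in a
set of $n$ elements containing the unit, then $(A_1)^d=0$ implies $A^{nd}=0$.
For commutative algebras and $d=1$, the exponent $|G|$ is the essence of {\em
Noether's bound} on the degrees of generating invariants, which was proved in
all non-modular characteristics by Fleischmann \cite{Fl} and Fogarty \cite{Fo}.

{\em Hopf algebra actions} unify group actions and gradings. Bahturin and
Linchenko \cite{BL} considered the following property of a finite dimensional
Hopf algebra $K$: there is an $N$ such that $A^N=0$ for all $K$-module algebras
$A$ with $(A^K)^2=0$. They proved that it holds if and only if every $K$-module
algebra with PI invariants is PI, and that it forces $K$ to be semisimple.
Skryabin's survey \cite[Section 4]{Sk:inv} derives nilpotency under additional
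hypotheses, including the existence of an Artinian classical quotient ring, and
points out the need for a more precise analogue of the Bergman-Isaacs theorem.
Versions of Noether's bound for semisimple Hopf algebras were obtained in
\cite{KWZ}, for actions on certain Artin-Schelter regular algebras. The problem
that we address is to find the true bound, with no hypothesis on the algebra
$A$. The classical proofs work with individual group elements or with subsets
of a group, and these have no counterpart in a general Hopf algebra.

{\em Commutants of monoidal functors}, introduced by Majid \cite{Majid},
provide a substitute. A comodule $M$ over a Hopf algebra $H$ is encoded by a
family of maps which interchange $M$ with the $H$-modules and respect tensor
products. B\"ohm \cite{Bo} built her theory of Yetter-Drinfeld modules over
weak multiplier bialgebras on the fact that this encoding is fully faithful, so
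that colinearity can be tested against these maps. This is the idea that we
take from \cite{Bo}. It lets us treat the interchange maps like group elements:
a subspace of $M$ which is singled out by a suitable extremal property is
preserved by them, hence it is a subcomodule.

{\em Harder-Narasimhan filtrations} \cite{HN}, in their version for quiver
representations (cf. \cite{King}), supply the extremal subspaces that we need.
Their invariance under automorphisms is classical. In Hopf algebra theory, an
extremal ratio was combined with the twisting of modules by Skryabin
\cite{Sk:proj}. For fusion categories we use instead a Perron-Frobenius
argument. Related arguments underlie the theory of exact algebras in \cite{CSZ},
and stability conditions compatible with fusion categories are studied in
\cite{DHL}.

In this paper we show that the bound of Cohen and Rowen is the correct one for
Hopf algebras too. After the preliminaries in Section \ref{sec:prelims}, we
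prove in Section \ref{sec:extremal} that extremal subspaces are subcomodules.
In Section \ref{sec:nil} this is used to replace the pigeonhole principle
behind \cite{CR} by the growth of a density. The main result is Theorem
\ref{thm:main}. It applies to an $H$-comodule algebra $A$ with coefficients in
an $n$ dimensional subcoalgebra containing $1$, and to any linear form $e$ on
$H$ with $e(1)=1$, and it states that
$$
(e\tr A)^d=0\qquad \textrm{implies}\qquad A^{nd}=0.
$$
Here $H$ can be any finite dimensional Hopf algebra; more generally, any
residually finite dimensional or any semiprime Noetherian one. In particular,
for a semisimple Hopf algebra $K$ the number $N$ of Bahturin and Linchenko can
be taken to be $2\dim K$. The exponent $nd$ cannot be lowered for any $n$ and
$d$. Theorem \ref{thm:fusion} is the corresponding statement for fusion
categories. In Section \ref{sec:Noether} we deduce Noether's bound for tensor
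invariants and for commutative algebras of Yetter-Drinfeld modules.

\section{Preliminaries}\label{sec:prelims}

We fix here the notation and the two kinds of categories in which we work, and
we derive from the commutant construction a test for subcomodules.

\subsection{Notation}

We work over an arbitrary field $k$. Identity morphisms are denoted by the name
of their object, and associativity and unit constraints are suppressed.
Algebras are associative but need not have a unit, and $A^1$ stands for $A$
with a unit adjoined. For subspaces (or subobjects) $P$ and $Q$ of an algebra,
$PQ$ is the image of $P\ox Q$ under the multiplication. Powers $P^s$ are
understood in this sense.

Comodules over a Hopf algebra $H$ are right comodules, with coaction
$\varrho(m)=m_0\ox m_1$, where summation is implicit. A {\em comodule algebra}
is an algebra and a comodule whose multiplication is colinear. For a linear
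form $e$ on $H$ we write
$$
e\tr m:=m_0\,e(m_1).
$$
The antipode $S$ is not assumed to be bijective.

\subsection{Categories with a dimension}

By a {\em category with a dimension} we mean a $k$-linear abelian monoidal
category $\C$ of the following kind. All objects have finite length, the
monoidal unit $\one$ is simple, and $\ox$ is exact in both arguments. Moreover,
each object $M$ has a real dimension $|M|$, which is positive for $M\neq 0$,
additive on short exact sequences, and multiplicative on tensor products. The
dimensions of the subobjects of a given object form a finite set, so all maxima
and minima below exist.

We write $M^\circ$ for the sum of the subobjects of $M$ which are isomorphic to
$\one$. If $Q\subseteq M$, then $Q^\circ=Q\cap M^\circ$. Algebras are taken in
the ind-completion of $\C$, so they may have infinite length.

\begin{example}\label{ex:comod}
The finite dimensional comodules over a Hopf algebra form a category with a
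dimension, via $|M|=\dim_k M$. Then $M^\circ$ is the space of coinvariants, and
the algebras in the ind-completion are the comodule algebras.
\end{example}

\begin{example}\label{ex:fusion}
Let $\C$ be a fusion category over an algebraically closed field of any
characteristic, and let $|M|$ be the Frobenius-Perron dimension. Let $Y$ run
through representatives of the simple objects. We recall from
\cite[Sections 3.3 and 4.5]{EGNO} that $|Y^*|=|Y|$, and that
\begin{equation}\label{eq:regular}
\sum_Y |Y|\,[Y\ox X]=|X|\sum_Y |Y|\,[Y]
\end{equation}
holds in the real Grothendieck ring, for any object $X$. One puts
$\FP(\C):=\sum_Y|Y|^2$.
\end{example}

\subsection{Comodules and the commutant}\label{sec:commutant}

For a comodule $M$ and a left module $Y$ over a Hopf algebra $H$, consider
$$
\varphi_{M,Y}:M\ox Y\to Y\ox M,\qquad m\ox y\mapsto m_1y\ox m_0.
$$
This is a bijection, with the inverse $y\ox m\mapsto m_0\ox S(m_1)y$. For any
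comodule $V$ and any comodule map $g:M\to M'$,
\begin{equation}\label{eq:phi}
\varphi_{V\ox M,Y}=(\varphi_{V,Y}\ox M)(V\ox \varphi_{M,Y}),\qquad
\varphi_{M',Y}(g\ox Y)=(Y\ox g)\varphi_{M,Y}.
\end{equation}
These are the mirror images of the maps in \cite[Section 2]{Bo}, by which the
comodules are embedded into the commutant of the forgetful functor on modules.
Fullness of the embedding is proved there by evaluating at the regular module.
Since we are going to count dimensions, we need test modules of finite size.

\begin{definition}
A {\em small module} over $H$ is an $H$-$D$-bimodule $Y$, where $D$ is a
division $k$-algebra, $k$ acts centrally, and $\dim_DY$ is finite. We say that
$H$ has {\em enough small modules} if no non-zero element of $H$ annihilates
all of them.
\end{definition}

This condition holds for finite dimensional and for residually finite
dimensional Hopf algebras, so in particular for finitely generated commutative
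ones. By Goldie's theorem it also holds for semiprime Noetherian Hopf algebras,
such as the quantized coordinate rings of semisimple groups.

\begin{lemma}\label{lem:test}
Let $H$ be a Hopf algebra with enough small modules, and let $U$ be a subspace
of a comodule $M$. If $\varphi_{M,Y}(U\ox Y)\subseteq Y\ox U$ for all small
modules $Y$, then $U$ is a subcomodule.
\end{lemma}

\begin{proof}
Take $u\in U$ and a linear form $\omega$ on $M$ which vanishes on $U$. By the
hypothesis, the element $\omega(u_0)u_1$ of $H$ annihilates every small module,
so it is zero. Hence $\varrho(u)\in U\ox H$.
\end{proof}

\section{Extremal subobjects}\label{sec:extremal}

Suppose that a morphism $V\ox M\to M'$ expands every subobject of $M$ by at
least a given factor. In this section we prove that it then expands every
subobject of $M\ox X$ by the same factor. For vector spaces this is easy, since
$M\ox X$ is a direct sum of copies of $M$. For comodules the difficulty is that
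$M\ox X$ has many more subcomodules than those visible in $M$.

At first we allow two settings. Either all objects belong to a category with a
dimension; or $V$ is a finite dimensional $k$-vector space, while $M$ and $M'$
are finite dimensional right vector spaces over a division $k$-algebra $D$,
with $|M|=\dim_DM$. In both cases a morphism $f:V\ox M\to M'$ is called an {\em
action} of $V$. For a subobject $U$ of $M$, we denote by $VU$ the image of
$V\ox U$ in $M'$. Fix a real number $\lambda>0$ and put
$$
\theta(U):=|U|-\lambda|VU|,\qquad \Theta(f):=\max_{U\subseteq M}\theta(U).
$$
A subobject $U$ is {\em extremal} if $\theta(U)=\Theta(f)$. The first lemma is
standard.

\begin{lemma}\label{lem:sum}
For actions $f:V\ox M\to M'$ and $g:V\ox N\to N'$, the following hold.
\begin{itemize}
\item[{(1)}] There is an extremal subobject $E(f)$ of $M$ which contains all
the others.
\item[{(2)}] $\Theta(f\oplus g)=\Theta(f)+\Theta(g)$ and
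$E(f\oplus g)=E(f)\oplus E(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $V(U+W)=VU+VW$ and $V(U\cap W)\subseteq VU\cap VW$. Hence
$$
\theta(U+W)+\theta(U\cap W)\geq \theta(U)+\theta(W),
$$
so that a sum of extremal subobjects is extremal.

(2) Let $P\subseteq M\oplus N$, and let $Q$ be its projection to $N$. The
projection of $VP$ to $N'$ has the image $VQ$, and its kernel contains
$V(P\cap M)$. Therefore
$$
\theta(P)\leq \theta(P\cap M)+\theta(Q)\leq \Theta(f)+\Theta(g),
$$
with equality for $P=E(f)\oplus E(g)$. If $P$ is extremal then so is $Q$,
whence $Q\subseteq E(g)$. By symmetry, the projection of $P$ to $M$ lies in
$E(f)$.
\end{proof}

\begin{lemma}\label{lem:scalars}
Let $f:V\ox M\to M'$ be an action of $k$-vector spaces, and let $Y$ be a finite
dimensional right vector space over a division $k$-algebra $D$. Regard
$f\ox Y$ as an action on $D$-vector spaces. Then
$$
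\Theta(f\ox Y)=\Theta(f)\dim_DY\qquad \textrm{and}\qquad
E(f\ox Y)=E(f)\ox Y.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sum}~(2), the claim holds for $D=k$, and in general it is
enough to treat $Y=D$. Put $P:=E(f\ox D)$, $p:=\dim_DP$ and $p':=\dim_DVP$.

Left multiplication by a non-zero element of $D$ is an automorphism of the
action $f\ox D$, so it preserves $P$. Thus $P$ is a sub-bimodule of $M\ox D$.
The latter is a direct sum of copies of the simple bimodule $D$, whose
endomorphism ring is the center $Z$ of $D$. Hence $P=P_0\ox_ZD$ for a
$Z$-subspace $P_0$ of $M\ox Z$, with $\dim_ZP_0=p$ and $\dim_ZVP_0=p'$.

The pairs $(Q,Q')$ of subspaces of $M$ and $M'$, of dimensions $p$ and $p'$ and
such that $VQ\subseteq Q'$, form a closed subscheme of a product of
Grassmannians over $k$. We have just found a $Z$-point of it. So by the
Nullstellensatz it has a point $(Q,Q')$ over a finite field extension $l$ of
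$k$. Viewing $Q$ as a $k$-subspace of $M\ox l$,
$$
[l:k]\,\Theta(f)\geq \theta(Q)\geq [l:k](p-\lambda p')\geq [l:k]\,\Theta(f).
$$
The first inequality is the case $D=k$ of the lemma. The last one holds since
$\theta(P)\geq\theta(E(f)\ox D)$. So equality holds throughout. Consequently
$\Theta(f\ox D)=\Theta(f)$, and $E(f)\ox D$ is extremal and thus contained in
$P$. Also $Q$ is extremal, so $Q\subseteq E(f)\ox l$ and $p\leq \dim_kE(f)$.
This proves $P=E(f)\ox D$.
\end{proof}

\begin{proposition}\label{prop:costable}
Let $H$ be a Hopf algebra with enough small modules, and let
$f:V\ox M\to M'$ be a morphism of finite dimensional comodules. Then the
largest extremal subspace $E$ of the underlying action of $k$-vector spaces is
a subcomodule of $M$.
\end{proposition}

\begin{proof}
Let $Y$ be a small module, with division algebra $D$. The maps $\varphi_{-,Y}$
are $D$-linear bijections. Consider the $D$-subspace
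$P:=\varphi_{M,Y}^{-1}(Y\ox E)$ of $M\ox Y$. Then
\begin{eqnarray*}
\varphi_{M',Y}(VP)&=&(Y\ox f)(\varphi_{V,Y}\ox M)(V\ox \varphi_{M,Y})(V\ox P)\\
&=&(Y\ox f)(\varphi_{V,Y}\ox M)(V\ox Y\ox E)\\
&=&(Y\ox f)(Y\ox V\ox E)=Y\ox VE.
\end{eqnarray*}
In the first equality we used both identities in \eqref{eq:phi}, and in the
third one the surjectivity of $\varphi_{V,Y}$. It follows that
$\theta(P)=\Theta(f)\dim_DY$. So by Lemma \ref{lem:scalars}, $P$ is extremal
and $P\subseteq E\ox Y$. Both sides have the same dimension over $D$, so they
are equal. That is, $\varphi_{M,Y}(E\ox Y)=Y\ox E$, and Lemma \ref{lem:test}
applies.
\end{proof}

A fusion category need not admit a fiber functor. In that case we use the
regular element instead of the test modules.

\begin{proposition}\label{prop:PF}
For any action $f$ in a fusion category and any object $X$, we have
$\Theta(f\ox X)=|X|\,\Theta(f)$.
\end{proposition}

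\begin{proof}
For any action $g$, the identity $V(U\ox X)=VU\ox X$ shows that
$\Theta(g\ox X)\geq |X|\,\Theta(g)$. In particular, for every simple object $Y$,
\begin{equation}\label{eq:termwise}
\Theta(f\ox Y\ox X)\geq |X|\,\Theta(f\ox Y).
\end{equation}
By Lemma \ref{lem:sum}~(2), $[W]\mapsto \Theta(f\ox W)$ defines a linear form
on the real Grothendieck ring. Applying it to \eqref{eq:regular}, we obtain
$$
\sum_Y|Y|\,\Theta(f\ox Y\ox X)=\sum_Y|Y|\,|X|\,\Theta(f\ox Y).
$$
So \eqref{eq:termwise} is an equality for every $Y$, in particular for
$Y=\one$.
\end{proof}

From now on, $\C$ denotes either the category of finite dimensional comodules
over a Hopf algebra with enough small modules, or a fusion category. The two
propositions combine as follows.

\begin{theorem}\label{thm:expand}
Let $f:V\ox M\to M'$ be an action in $\C$ such that $|U|\leq\lambda|VU|$ for
all subobjects $U$ of $M$. Then $|P|\leq \lambda|VP|$ for any object $X$ and
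any subobject $P$ of $M\ox X$.
\end{theorem}

\begin{proof}
In a fusion category the hypothesis means $\Theta(f)=0$, so
$\Theta(f\ox X)=0$ by Proposition \ref{prop:PF}. For comodules, compute
$\Theta$ for the underlying actions of vector spaces. By Proposition
\ref{prop:costable}, $\Theta(f)$ is attained at a subcomodule, so it is zero.
Then $\Theta(f\ox X)=0$ by Lemma \ref{lem:sum}~(2).
\end{proof}

\section{The index of nilpotency}\label{sec:nil}

In a group graded algebra one looks at the degrees of the partial products of a
long non-zero product. If the support is small, then some degree occurs many
times, and this produces many consecutive factors of degree $1$. In the general
case there are no degrees to count. We show instead that a certain density
grows by a fixed amount at every factor.

For a non-zero object $M$ of $\C$ and a subobject $P$ of $M\ox X$, define the
{\em density}
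$$
\delta(P):=\max_{0\neq U\subseteq M}\frac{|P\cap(U\ox X)|}{|U|}.
$$
Thus $0\leq \delta(P)\leq |X|$. An action $V\ox M\to M'$ is called {\em
non-degenerate} if $VU\neq 0$ for every non-zero subobject $U$ of $M$.

\begin{lemma}\label{lem:density}
Let $V\ox M\to M'$ be a non-degenerate action in $\C$, with $M\neq 0$. Then
$\delta(VP)\geq\delta(P)$ for any subobject $P$ of $M\ox X$.
\end{lemma}

\begin{proof}
Choose $0\neq U\subseteq M$ such that $|P\cap(U\ox X)|=\delta(P)|U|$. Construct
a filtration $0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_r=U$ by choosing
$U_i$, among the subobjects of $U$ which strictly contain $U_{i-1}$, so as to
minimize
$$
\kappa_i:=\frac{|VU_i|-|VU_{i-1}|}{|U_i|-|U_{i-1}|}.
$$
By non-degeneracy, $\kappa_1>0$. The analogous ratio for $U_{i+1}$ over
$U_{i-1}$ is a weighted mean of $\kappa_i$ and $\kappa_{i+1}$, and it is at
least $\kappa_i$. Hence $\kappa_{i+1}\geq\kappa_i$. Putting
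$\lambda_i:=1/\kappa_i$ and $\lambda_{r+1}:=0$, we have
$\lambda_1\geq\dots\geq\lambda_{r+1}$. Introduce
$$
P_i:=P\cap(U_i\ox X)\qquad \textrm{and}\qquad Q_i:=VP\cap(VU_i\ox X).
$$
By the choice of $U_i$, the induced action $V\ox (U/U_{i-1})\to M'/VU_{i-1}$
satisfies the hypothesis of Theorem \ref{thm:expand} for $\lambda=\lambda_i$.
It takes the subobject $P_i/P_{i-1}$ of $(U/U_{i-1})\ox X$ into the subobject
$Q_i/Q_{i-1}$ of $(M'/VU_{i-1})\ox X$. Therefore
$|P_i|-|P_{i-1}|\leq\lambda_i(|Q_i|-|Q_{i-1}|)$. Summing over $i=1,\dots,r$,
\begin{eqnarray*}
\delta(P)|U|&\leq&\sum_i\lambda_i(|Q_i|-|Q_{i-1}|)
=\sum_i(\lambda_i-\lambda_{i+1})|Q_i|\\
&\leq&\delta(VP)\sum_i(\lambda_i-\lambda_{i+1})|VU_i|\\
&=&\delta(VP)\sum_i\lambda_i(|VU_i|-|VU_{i-1}|)=\delta(VP)|U|.
\end{eqnarray*}
In the second inequality we used the definition of $\delta(VP)$ and that
$\lambda_i\geq\lambda_{i+1}$. The last equality holds by the definition of
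$\lambda_i$.
\end{proof}

A {\em chain of length $N$} consists of non-zero objects $M_0,\dots,M_N$ and
non-degenerate actions $V\ox M_j\to M_{j+1}$ of a fixed object $V$, for
$0\leq j<N$. Given a chain and an object $X$, define subobjects $L^r_j$ of
$M_j\ox X$ by $L^0_j:=M_j\ox X$ and, for $r\geq 1$, by the recursion
\begin{equation}\label{eq:L}
L^r_0:=0,\qquad L^r_{j+1}:=V\big(L^r_j+(L^{r-1}_j)^\circ\big).
\end{equation}
Informally, $L^r_j$ is what arrives at the place $j$ after passing through the
invariants at $r$ earlier places.

\begin{proposition}\label{prop:count}
Consider a chain of length $N$ in $\C$, an object $X$, a real number $c>0$ and
an integer $d\geq 1$ such that, for all $j$,
\begin{itemize}
\item[{(i)}] $|(U\ox X)^\circ|\geq c|U|$ for every subobject $U$ of $M_j$,
\item[{(ii)}] $(L^d_j)^\circ=0$.
\end{itemize}
Then $(N+1)c\leq d|X|$.
\end{proposition}

\begin{proof}
Consider the following subobjects of $M_j\ox X^{\oplus d}$:
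$$
L_j:=\bigoplus_{r=1}^d L^r_j,\qquad
K_j:=\bigoplus_{r=1}^d\big(L^r_j+(L^{r-1}_j)^\circ\big).
$$
Since $L_{j+1}=VK_j$, Lemma \ref{lem:density} gives
$\delta(L_{j+1})\geq\delta(K_j)$.

Next we compare $K_j$ with $L_j$. For a subobject $U$ of $M_j$, put
$Q^r:=L^r_j\cap(U\ox X)$. The $r$-th summand of $K_j\cap(U\ox X^{\oplus d})$
contains $Q^r+(Q^{r-1})^\circ$. Since
$Q^r\cap(Q^{r-1})^\circ\subseteq (Q^r)^\circ$,
$$
|Q^r+(Q^{r-1})^\circ|\geq |Q^r|+|(Q^{r-1})^\circ|-|(Q^r)^\circ|.
$$
We sum over $r=1,\dots,d$. Using that $Q^0=U\ox X$, and that $(Q^d)^\circ=0$ by
(ii), we obtain
$$
|K_j\cap(U\ox X^{\oplus d})|\geq
|L_j\cap(U\ox X^{\oplus d})|+|(U\ox X)^\circ|.
$$
Choosing $U$ to attain $\delta(L_j)$, we conclude by (i) that
$\delta(K_j)\geq\delta(L_j)+c$. So by induction
$(N+1)c\leq\delta(K_N)\leq|X^{\oplus d}|=d|X|$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $A$ be an algebra in the ind-completion of $\C$ such that $A^N\neq 0$ for
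some $N\geq 1$. Then there are a subobject $V$ of $A$ of finite length, and
quotients $M_j$ of the subobjects $V^j$ of $A^1$, for $0\leq j\leq N$, with the
following properties.
\begin{itemize}
\item[{(1)}] The multiplication induces morphisms $V^s\ox M_j\to M_{j+s}$ for
$j+s\leq N$.
\item[{(2)}] For $s=1$, these morphisms form a chain of length $N$.
\item[{(3)}] For any object $X$ and any $r\geq 1$,
$L^r_j=\sum_{i<j}V^{j-i}(L^{r-1}_i)^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $A$ is the directed union of its subobjects of finite length, one of them
satisfies $V^N\neq 0$. By $V^0$ we mean the adjoined unit. Let $Z_j$ be the
largest subobject of $V^j$ such that $V^{N-j}Z_j=0$, and put $M_j:=V^j/Z_j$.

(1) holds since $V^sZ_j\subseteq Z_{j+s}$.

(2) As $V^N\neq 0$, each $M_j$ is non-zero. If a subobject $U$ of $V^j$
satisfies $VU\subseteq Z_{j+1}$, then $V^{N-j}U=0$ and so $U\subseteq Z_j$.
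This is the required non-degeneracy.

(3) follows from \eqref{eq:L} by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra with enough small modules, and let $C$ be a
subcoalgebra of finite dimension $n$ which contains $1$. Let $A$ be an
$H$-comodule algebra such that $\varrho(A)\subseteq A\ox C$. If
$(e\tr A)^d=0$ for some $d\geq 1$ and some linear form $e$ on $H$ with
$e(1)=1$, then $A^{nd}=0$.
\end{theorem}

\begin{proof}
Suppose that $A^N\neq 0$ and take the chain in Lemma \ref{lem:chain}. Let $X$
be the subcoalgebra $S(C)$ of $H$, regarded as a comodule via the
comultiplication. Then $|X|\leq n$. We verify the hypotheses of Proposition
\ref{prop:count} for $c=1$.

(i) Any subcomodule $U$ of $M_j$ is a subquotient of $A^1$, so its coefficients
lie in $C$. The map
$$
U\to U\ox X,\qquad u\mapsto u_0\ox S(u_1)
$$
is injective, as one sees by applying the counit to the second factor. Its
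values are coinvariant, because
$u_0\ox S(u_3)\ox u_1S(u_2)=u_0\ox S(u_1)\ox 1$.

(ii) Let $r\geq 1$ and $w\in (L^r_j)^\circ$. By Lemma \ref{lem:chain}~(3), $w$
is a finite sum of terms $at$, where $a\in V^{j-i}$ and
$t\in(L^{r-1}_i)^\circ$ for some $i<j$. Since $t$ is coinvariant,
$\varrho(at)=a_0t\ox a_1$. Hence
$$
w=e\tr w=\sum e\tr(at)=\sum (e\tr a)t,
$$
where the first equality holds since $w$ is coinvariant and $e(1)=1$. Note that
$e\tr a$ belongs both to $V^{j-i}$ and to $e\tr A$. Applying this $d$ times, we
write any element of $(L^d_j)^\circ$ as a sum of terms $(b_1\cdots b_d)t$, with
$b_1,\dots,b_d\in e\tr A$. These terms are zero by assumption.

Now Proposition \ref{prop:count} gives $N+1\leq nd$. So $A^{nd}=0$.
\end{proof}

Every finite dimensional Hopf algebra has enough small modules. In terms of
actions we obtain the following.

\begin{theorem}\label{thm:module}
Let $K$ be a Hopf algebra of finite dimension $n$, with counit $\epsilon$, and
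let $A$ be a left $K$-module algebra.
\begin{itemize}
\item[{(1)}] If $(t\cdot A)^d=0$ for some $t\in K$ with $\epsilon(t)\neq 0$,
then $A^{nd}=0$.
\item[{(2)}] If $K$ is semisimple and $(A^K)^d=0$, then $A^{nd}=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Regard $A$ as a comodule algebra over the dual Hopf algebra, and apply
Theorem \ref{thm:main} to $H=C=K^*$ and $e=t/\epsilon(t)$.

(2) By Maschke's theorem there is a left integral $t$ with $\epsilon(t)=1$, and
$t\cdot A=A^K$.
\end{proof}

\begin{theorem}\label{thm:fusion}
Let $A$ be an algebra in the ind-completion of a fusion category $\C$. If
$(A^\circ)^d=0$, then $A^{\lfloor d\,\FP(\C)\rfloor}=0$.
\end{theorem}

\begin{proof}
Suppose that $A^N\neq 0$ and take the chain in Lemma \ref{lem:chain}. For any
$c>0$, let $X$ be the direct sum of $\lceil c|Y|\rceil$ copies of $Y^*$, over
all simple objects $Y$. Then $|(Y\ox X)^\circ|\geq c|Y|$ for every simple $Y$,
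so hypothesis (i) of Proposition \ref{prop:count} holds.

By semisimplicity the functor $(-)^\circ$ is exact. Moreover,
$(W\ox T)^\circ=W^\circ\ox T$ whenever $T=T^\circ$. So Lemma
\ref{lem:chain}~(3) yields
$$
(L^r_j)^\circ=\sum_{i<j}(V^{j-i})^\circ(L^{r-1}_i)^\circ.
$$
Since $(V^{j-i})^\circ\subseteq A^\circ$, applying this $d$ times proves (ii).
We conclude that
$$
N+1\leq \frac{d|X|}{c}\leq d\,\FP(\C)+\frac dc\sum_Y|Y|.
$$
Letting $c$ tend to infinity, we get $N+1\leq\lfloor d\,\FP(\C)\rfloor$.
\end{proof}

\begin{example}\label{ex:sharp}
The exponents in these three theorems are attained for all positive integers
$n$ and $d$. Let $G$ be a group of order $n$, and let $g_1,\dots,g_{nd}$ be a
list in which each element of $G$ occurs $d$ times. Let $A$ be the algebra of
strictly upper triangular matrices of size $nd$. It is a $kG$-comodule algebra
if the matrix unit $e_{ij}$ is given the degree $g_i^{-1}g_j$. Then $A^\circ$
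is spanned by the $e_{ij}$ with $i<j$ and $g_i=g_j$. So $(A^\circ)^d=0$, while
$A^{nd-1}\neq 0$.
\end{example}

The bound passes to the ideals generated by coinvariants.

\begin{proposition}\label{prop:ideal}
Let $H$ be a cosemisimple Hopf algebra with enough small modules, and let $C$,
$n$ and $A$ be as in Theorem \ref{thm:main}. If a right ideal $I$ of $A^\circ$
satisfies $I^d=0$, then $(A^1IA^1)^{nd}=0$.
\end{proposition}

\begin{proof}
Let $e$ be the integral on $H$ with $e(1)=1$. Then $IA^1$ is a comodule
subalgebra of $A$ and $e\tr(IA^1)=I(e\tr A^1)=I$. By Theorem \ref{thm:main},
$(A^1IA^1)^{nd}=A^1(IA^1)^{nd}=0$.
\end{proof}

\begin{remark}
In Theorem \ref{thm:main}, small modules are used only through Theorem
\ref{thm:expand}, and only the Hopf subalgebra generated by $C$ matters. So the
conclusion holds for all commutative Hopf algebras. It also holds for all group
algebras, which is the theorem of \cite{CR}: in that case every $X$ is a direct
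sum of invertible objects, and Theorem \ref{thm:expand} follows from Lemma
\ref{lem:sum}~(2). We do not know if the hypothesis on an infinite dimensional
$H$ can be omitted altogether. Note also that Example \ref{ex:sharp} shows the
bound to be optimal as a function of $n$ and $d$; we do not claim that it is
attained for each individual Hopf algebra.
\end{remark}

\section{Noether's bound}\label{sec:Noether}

For a finite group, the invariants of the tensor algebra are rarely finitely
generated \cite{DF}, in contrast to those of the symmetric algebra. In this
section we show that Noether's bound is nevertheless valid for them, if one
invariant may be inserted into another. For commutative algebras of
Yetter-Drinfeld modules, insertion reduces to multiplication and we obtain the
bound in its usual form.

Throughout the section, $\C$ is either the category of finite dimensional
comodules over a cosemisimple Hopf algebra of finite dimension $n$; or a fusion
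category, and then $n:=\lfloor\FP(\C)\rfloor$. For an object $V$, a morphism
$\one\to V^{\ox s}$ is called a {\em tensor invariant of degree $s$}. An {\em
insertion} of a tensor invariant $t$ into a tensor invariant $w$ of degree $m$
is any of the morphisms
$$
(V^{\ox i}\ox t\ox V^{\ox (m-i)})w,\qquad 0\leq i\leq m.
$$

\begin{theorem}\label{thm:tensor}
For any object $V$ of $\C$, every tensor invariant of positive degree is a sum
of iterated insertions of tensor invariants of degree at most $n$.
\end{theorem}

\begin{proof}
Let $T:=\bigoplus_{s\geq 1}V^{\ox s}$ be the non-unital tensor algebra, and let
$J$ be the ideal generated by $T^\circ$. By semisimplicity, $(T/J)^\circ=0$. So
$(T/J)^n=0$ by Theorem \ref{thm:main}, applied to the normalized integral $e$,
or by Theorem \ref{thm:fusion}. Since $J$ is graded, $V^{\ox n}$ is therefore
the sum of its subobjects $V^{\ox i}\ox(V^{\ox s})^\circ\ox V^{\ox(n-s-i)}$
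with $s\geq 1$.

Let $N>n$. Tensoring by $V^{\ox(N-n)}$, we see that the morphisms
$$
V^{\ox i}\ox t\ox V^{\ox(N-s-i)}:V^{\ox(N-s)}\to V^{\ox N}
$$
are jointly epimorphic, where $1\leq s\leq n$, $0\leq i\leq N-s$, and $t$ runs
through a basis of the tensor invariants of degree $s$. As $\one$ is
projective, every tensor invariant of degree $N$ is a sum of insertions of such
$t$ into tensor invariants of lower degree. The claim follows by induction on
$N$.
\end{proof}

Let $A$ be a unital algebra in the ind-completion of $\C$, with multiplication
$\mu$. We say that $A$ is {\em commutative in the weak center} if it carries a
half-braiding $\gamma_W:A\ox W\to W\ox A$ such that $\mu\gamma_A=\mu$. The
half-braiding is natural in $W$ and compatible with the monoidal structure, but
it need not be invertible. For comodules over a Hopf algebra, the half-braidings
come from Yetter-Drinfeld structures as in \cite[Section 3]{Bo}, via
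$\gamma_W(a\ox w)=w_0\ox a\cdot w_1$. The condition then reads
$ab=b_0(a\cdot b_1)$.

\begin{theorem}\label{thm:Noether}
Let $A$ be commutative in the weak center of $\C$, and generated as a unital
algebra by a subobject $V$ of finite length. Then the unital algebra $A^\circ$
is generated by $V^\circ+(V^2)^\circ+\dots+(V^n)^\circ$.
\end{theorem}

\begin{proof}
Any morphism $a:\one\to A$ is central. Indeed,
$$
\mu(A\ox a)=\mu\gamma_A(A\ox a)=\mu(a\ox A)\gamma_\one=\mu(a\ox A),
$$
where the second equality follows by the naturality of $\gamma$, and the last
one holds since $\gamma_\one$ is the identity. Consider the epimorphism of
algebras $\bigoplus_{s\geq 0}V^{\ox s}\to A$. By semisimplicity, every morphism
$\one\to A$ is the image of a sum of tensor invariants. By centrality, the image
of an insertion of $t$ into $w$ is the product of the images of $t$ and $w$. So
the claim follows by Theorem \ref{thm:tensor}.
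\end{proof}

The bounds in Theorems \ref{thm:tensor} and \ref{thm:Noether} are attained if
$V$ is a line whose degree generates a cyclic group of order $n$, and $A$ is
the polynomial algebra on $V$. For the function algebra of a finite group of
order invertible in $k$, and an ordinary commutative algebra $A$, Theorem
\ref{thm:Noether} is the theorem of Fleischmann and Fogarty.

\end{document}
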